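\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sech}{sech}

\title{Random polynomials without real zeros: a telescoping proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dembo, Poonen, Shao and Zeitouni proved that a polynomial of large even degree
$n$, with i.i.d.\ centered coefficients having all moments, is free of real
zeros with probability $n^{-b+o(1)}$, and that a nonzero mean halves the
exponent. We give a short proof of both statements that needs only a finite
variance. The lower bound comes from one inequality that telescopes over blocks
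of coefficients, and the upper bound from one application of the exponential
Markov inequality. The same two estimates give the probability of having
exactly $k$ real zeros.
\end{abstract}

\section{Introduction}

Throughout, $a_0,a_1,\ldots$ are i.i.d.\ real random variables with mean $\mu$
and variance one. No higher moments are assumed. Write
\[
f_n(x)=\sum_{i=0}^{n}a_ix^i ,
\]
and let $N_n$ be the number of distinct real zeros of $f_n$. Let $Y$ be the
continuous, centered, stationary Gaussian process with $E(Y_0Y_t)=\sech(t/2)$,
and set
\begin{equation}\label{bdef}
p(T)=P(Y\ge 0\mbox{ on }[0,T]),\qquad
b=-4\lim_{T\to\infty}\frac{\log p(T)}{T}.
\end{equation}
We check in Section~\ref{aux} that the limit exists and that $0<b\le2$. Our aim
is a simple proof of the following theorem. For coefficients with finite moments
of all orders it is the main result of Dembo, Poonen, Shao and Zeitouni
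\cite[Theorem~1.1]{DPSZ}.

\begin{theorem}\label{main}
Let $n\to\infty$ through even integers.

\noindent a) If $\mu=0$, then $P(f_n(x)>0\ \ \forall x\in\R)=n^{-b+o(1)}$.

\noindent b) If $\mu\ne0$, then $P(f_n(x)\ne0\ \ \forall x\in\R)=n^{-b/2+o(1)}$.
\end{theorem}

Put $b_\mu=b$ if $\mu=0$, and $b_\mu=b/2$ otherwise. One further deterministic
lemma lets us prescribe the number of zeros.

\begin{theorem}\label{few}
For fixed $k\ge0$ and $n\to\infty$ with $n-k$ even, $f_n$ has exactly $k$ real
zeros, all simple, with probability $n^{-b_\mu+o(1)}$. If $1\le k_n=o(\log n)$,
then $P(N_n\le k_n)=n^{-b_\mu+o(1)}$.
\end{theorem}

Here is the idea, for $\mu=0$. Cut the coefficients into blocks $[l,m)$, with
$l,m$ even and $m/l=M$ large but fixed. We ask each block to satisfy
\begin{equation}\label{idea}
\sum_{l\le i<m}a_ix^i\ \ge\ 4\sqrt m\,x^m-\sqrt l\,x^l\qquad\forall x\in[-1,1].
\end{equation}
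This condition is invariant under diffusive scaling, so Donsker's theorem reduces
it to a question about Brownian motion, and shows that it has probability at
least $M^{-b/2+o(1)}$. When we add these inequalities, the negative term of each
block is absorbed by the positive term of the previous one. Thus we get
positivity on all of $[-1,1]$ at once, without estimating any interaction between
blocks. About $\log_M n$ blocks are needed at each end of the polynomial, for a
total cost of about $n^{-b}$.

For the upper bound, each block is assigned the range of $x$ in which it
typically dominates. If $f_n$ has no zero there, then either that block nearly
keeps its sign, or some other block is unusually large. We charge each range to
the block responsible. The total charges of different blocks are independent, so
their sum obeys a Chernoff bound.

\subsection{Historical remarks}

Littlewood and Offord \cite{LO} proved $P(N_n=0)=O(1/\log n)$ for several
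coefficient laws. A universal power law was conjectured by Poonen and Stoll
\cite{PS}, and established in \cite{DPSZ} when all moments are finite. That proof
first treats Gaussian polynomials through covariance estimates. It then transfers
the result by the Koml\'os--Major--Tusn\'ady coupling, with a separate multiscale
construction for the extreme coefficients, where the coupling is ineffective.
Dembo and Mukherjee \cite{DM} treated Gaussian coefficients with regularly
varying variances, and King and Swaminathan \cite{KS} adapted the argument of
\cite{DPSZ} to polynomials with some coefficients fixed. The value $b=3/4$, which
we do not use, is due to Poplavskyi and Schehr \cite{PoS} and to FitzGerald,
Tribe and Zaboronski \cite{FTZ}.

The work closest to ours is that of Ghosal and Mukherjee \cite{GM}. They obtained
the exponent for centered coefficients of finite variance, also allowing
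regularly varying weights, which we do not consider. The plan of replacing strong
approximation by weak convergence of geometrically growing blocks is theirs, as
is the dichotomy behind the upper bound. Their lower bound divides the line into
five ranges, and imposes on each block four kinds of events that control it in
and away from its own range. Here (\ref{idea}) and a companion inequality for
$|x|\ge1$ replace all of this. Their upper bound handles the dependence between
ranges by a combinatorial selection procedure, which the charging argument makes
unnecessary.

Several ingredients come from \cite{DPSZ}: the representation of $Y$ as a Laplace
transform of white noise, the proof that $b>0$, the correlation inequality in
Lemma~\ref{glow}, the polynomial $Q$ of (\ref{Q}), and the use of piecewise
periodic initial coefficients to create zeros. We prove whatever we need of
these. Only the textbook facts stated in Section~\ref{aux} are taken for granted.

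\subsection{Statement of the general theorem}

Changing the sign of every $a_i$ does not move the zeros, so \emph{we assume from
now on that $\mu\ge0$.} Let $\sigma_n(x)=(\sum_{i=0}^n x^{2i})^{1/2}$. As in
\cite{DPSZ}, we allow a moving barrier.

\begin{theorem}\label{barrier}
If the nonrandom functions $\gamma_n$ tend to zero uniformly on $\R$, then, as
$n\to\infty$ through even integers,
\[
P\bigl(f_n(x)>\gamma_n(x)\sigma_n(x)\ \ \forall x\in\R\bigr)=n^{-b_\mu+o(1)}.
\]
For the upper bound it suffices that, for every $\eta>0$,
\begin{equation}\label{weak}
\liminf_{n\to\infty}\ \inf\{\gamma_n(x):\ \bigl||x|-1\bigr|\le n^{-\eta}\}\ge0 .
\end{equation}
\end{theorem}

Theorems~\ref{main}--\ref{barrier} contain Theorems~1.1--1.3 of \cite{DPSZ}.
Besides all moments, the last two of those assume $\mu=0$ and, respectively,
$k_n=o(\log n/\log\log n)$ and polynomial decay of $\gamma_n$.

Section~\ref{aux} gives two estimates for Brownian motion and relates them to
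blocks of coefficients. The lower and upper bounds are proved in
Sections~\ref{low} and~\ref{up}, and Theorems~\ref{main} and~\ref{barrier} are
read off in Section~\ref{concl}. Section~\ref{kz} is needed only for
Theorem~\ref{few}.

\section{Auxiliary lemmas}\label{aux}

Slepian's lemma \cite[Corollary~3.12]{LT} says the following. If two centered
Gaussian vectors $(G_i)$ and $(G_i')$ have the same variances, and
$E(G_iG_j)\ge E(G'_iG'_j)$ for all $i,j$, then
$P(G_i\ge h_i\ \forall i)\ge P(G'_i\ge h_i\ \forall i)$ for all real $h_i$. It
extends to continuous processes and barriers by taking countable dense sets. In
particular, if a process has nonnegative covariance, then the probability that it
stays above given barriers on several intervals is at least the product of the
separate probabilities.

Hence $p(S+T)\ge p(S)p(T)$. As $p(T)>0$ for small $T$ by continuity, the limit
(\ref{bdef}) exists and is finite. For large $T$ and every $j$, the covariance
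matrix of $(Y_T,Y_{2T},\ldots,Y_{jT})$ has its spectrum in $[1/2,3/2]$. The
density of this vector is then at most $3^{j/2}$ times that of $j$ independent
$N(0,3/2)$ variables. So $p(jT)\le(\sqrt3/2)^j$, and $b>0$.

Let $W$ be a standard Brownian motion and $\|\cdot\|$ the supremum norm on
$[0,1]$. Recall (see \cite{KaS}) that for $y,z>0$,
\begin{equation}\label{BM}
P\Bigl(\min_{[0,1]}W\ge-y\Bigr)=P(|W_1|\le y),\qquad
P(W_t\ge-y-zt\ \ \forall t\ge0)=1-e^{-2yz}.
\end{equation}
Also $P(\|W\|\le y)>0$, and by the Cameron--Martin formula the law of
$(W_t-zt)_{t\le1}$ has density $e^{-zW_1-z^2/2}$ with respect to that of $W$.

For a bounded measurable function $w$ on $[0,1]$ with $w(0)=0$, put
\begin{equation}\label{Zdef}
Z_w(u)=e^{-u}w(1)+u\int_0^1e^{-ut}w(t)\,dt,\qquad u\in\R .
\end{equation}
This is $\int_0^1e^{-ut}dw(t)$, integrated by parts. For $u\ge0$ it is an average
of values of $w$, and
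\begin{equation}\label{Zbd}
|Z_w(u)|\le\|w\|\quad(u\ge0),\qquad\quad |Z_w(u)|\le2e^{-u}\|w\|\quad(u\le0).
\end{equation}
Write $Z=Z_W$, and for $u>0$ let
$X(u)=\int_0^\infty e^{-ut}dW_t=u\int_0^\infty e^{-ut}W_t\,dt$. The correlation of
$X(u)$ and $X(v)$ is $2\sqrt{uv}/(u+v)=\sech(\frac12\log\frac vu)$. Therefore
\begin{equation}\label{Xp}
P(X\ge0\mbox{ on }[u,v])=p(\log(v/u)).
\end{equation}

\begin{lemma}\label{glow}
Let $q(M)$ be the probability that
\begin{equation}\label{target}
Z(u)\ge5e^{-u}-\tfrac12M^{-1/2}\quad\forall u\ge0,\qquad\quad
Z(u)\ge-\tfrac12e^{-u}\quad\forall u\le0 .
\end{equation}
Then $q(M)\ge M^{-b/4+o(1)}$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Let $A$ be the set of paths $W$ for which
\[
Z(u)\ge-\tfrac12e^{-u}\mbox{ on }(-\infty,1],\qquad
Z\ge0\mbox{ on }[1,M],\qquad
Z\ge-\tfrac12M^{-1/2}\mbox{ on }[M,\infty).
\]
By (\ref{Zbd}), the first condition holds when $\|W\|\le1/6$. Since
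$Z(u)=u\int_0^\infty e^{-ut}W_{t\wedge1}\,dt$ for $u>0$, the third holds when
$W_t\ge-\frac14(M^{-1/2}+M^{1/2}t)$ for all $t$, which has probability
$1-e^{-1/8}$. For $u,v>0$, the correlation of $Z(u)$ and $Z(v)$ is
\[
\frac{2\sqrt{uv}}{u+v}\cdot\frac{1-e^{-u-v}}{\sqrt{(1-e^{-2u})(1-e^{-2v})}}
\ \ge\ \frac{2\sqrt{uv}}{u+v}.
\]
So, by Slepian's lemma and (\ref{Xp}), the second condition has probability at
least $p(\log M)$. The covariance of $Z$ is positive on $\R^2$, so Slepian's
lemma gives $P(A)\ge c\,p(\log M)=M^{-b/4+o(1)}$.

Adding the drift $6t$ to a path adds $6\int_0^1e^{-ut}dt$ to $Z(u)$. This is
positive, and at least $6e^{-u}$ for $u\ge0$. Thus (\ref{target}) holds whenever
$(W_t-6t)_{t\le1}\in A$. With $y=(\log M)^{2/3}$ we obtain
\[
q(M)\ge E\bigl(\one_A\,e^{-6W_1-18}\bigr)
\ge e^{-6y-18}\bigl(P(A)-e^{-y^2/2}\bigr)\ge M^{-b/4+o(1)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{gup}
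There is $C<\infty$ such that, whenever $1\le\log(1/y)\le v\le y^{-2}$,
\[
P\bigl(Z\ge-y\mbox{ on }[v,y^{-2}]\bigr)\le C\,p\bigl(\log(y^{-2}/v)\bigr).
\]
Moreover, $b\le2$.
\end{lemma}

\begin{proof}
Cutting the integral that defines $X$ at the times $y^2$ and $y^2+1$ gives
\[
X(u)=yZ^{(1)}(y^2u)+e^{-y^2u}\bigl(Z^{(2)}(u)+e^{-u}X^{(1)}(u)\bigr),
\]
where $Z^{(1)},Z^{(2)},X^{(1)}$ are independent copies of $Z,Z,X$. Hence $X\ge0$
on $[v,y^{-2}]$ provided that
\[
Z^{(1)}\ge2\mbox{ on }[0,1],\qquad X^{(1)}\ge-1\mbox{ on }[1,\infty),\qquad
Z^{(2)}\ge-y\mbox{ on }[v,y^{-2}].
\]
The first two events have fixed positive probabilities. Indeed, they hold if the
underlying Brownian motions satisfy $\sup_{t\le1}|W_t-9t|\le1$ and
$W_t\ge-(1+t)/2$ for all $t$, respectively. The inequality now follows from
(\ref{Xp}).

Take $v=\log(1/y)$ and let $y\to0$. The right side is $y^{b/2+o(1)}$, while the
left side is at least $P(\min_{[0,1]}W\ge-y)\ge cy$. So $b\le2$.
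\end{proof}

A \emph{block} is an interval of indices $[l,m)$ with $l$ and $m$ even. With
$L=m-l$, its polynomial and its two walks are
\[
f_{l,m}(x)=\sum_{l\le i<m}a_ix^i,\qquad
w^\pm(t)=\frac1{\sqrt L}\sum_{0\le i<Lt}(\pm1)^ia_{l+i}\quad(0\le t\le1).
\]
The joint law of the walks depends only on $L$, and (\ref{Zdef}) gives the exact
identity
\begin{equation}\label{ident}
f_{l,m}(x)=\sqrt L\,x^l\,Z_{w^\pm}(u)\qquad\mbox{for }x=\pm e^{-u/L},\ u\in\R .
\end{equation}
If $\mu=0$ we call both signs \emph{active}. If $\mu>0$ only the sign $-$ is
active. Let $\kappa$ be the number of active signs, so that $b_\mu=\kappa b/2$.

\begin{lemma}\label{donsker}
The active walks can be coupled with $\kappa$ independent Brownian motions
$W^\pm$ so that $\|w^\pm-W^\pm\|\to0$ in probability as $L\to\infty$. They also
satisfy $\sup_LE\|w^\pm\|^2<\infty$.
\end{lemma}

\begin{proof}
Let $\mu=0$. By Donsker's theorem \cite{Bil}, the normalized walks formed by the
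coefficients of even and of odd index converge in law to independent Brownian
motions $B^0$ and $B^1$. By Skorokhod's representation we may take the
convergence to be uniform, almost surely. Then $w^\pm\to(B^0\pm B^1)/\sqrt2$, and
these limits are independent Brownian motions. Doob's inequality gives
$E\|w^\pm\|^2\le4$. For $\mu>0$, note that centering the coefficients changes
$w^-$ by at most $\mu/\sqrt L$.
\end{proof}

\section{Lower bound for Theorem~\ref{barrier}}\label{low}

We prove the following. The bound on the coefficients is used only in
Section~\ref{kz}.

\begin{prop}\label{lowprop}
For every $\ep>0$ there are $c,C>0$ such that for all large even $n$, with
probability at least $n^{-b_\mu-\ep}$,
\[
f_n(x)\ge c\,\sigma_n(x)\quad\forall x\in\R,\qquad\quad
|a_i|\le C+i\quad\forall i\le n .
\]
\end{prop}

Call a block $[l,m)$ with $l>0$ \emph{good} if $|a_i|\le i$ for $l\le i<m$, and
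\begin{equation}\label{good}
f_{l,m}(x)\ge4\sqrt m\,x^m-\sqrt l\,x^l\quad(|x|\le1),\qquad
f_{l,m}(x)\ge-\sqrt m\,x^m\quad(|x|\ge1).
\end{equation}

\begin{lemma}\label{goodlem}
Fix $M\ge4$. For all large $l$, every block with $4l\le m\le Ml$ is good with
probability at least $\frac12q(M)^\kappa$.
\end{lemma}

\begin{proof}
The bound on the coefficients fails with probability at most
$\sum_{i\ge l}P(|a_0|>i)=o(1)$. We have $\frac34m\le L\le m\le Ml$, and
$x^le^{-u}=x^m$ in (\ref{ident}). Hence (\ref{good}) holds if both walks
$w=w^\pm$ satisfy
\begin{equation}\label{walk}
Z_w(u)\ge5e^{-u}-M^{-1/2}\quad(u\ge0),\qquad\quad Z_w(u)\ge-e^{-u}\quad(u\le0).
\end{equation}
By (\ref{Zbd}), this is the case when $\|w-W\|\le\frac14M^{-1/2}$ and $W$
satisfies (\ref{target}). By Lemma~\ref{donsker}, the active walks therefore all
satisfy (\ref{walk}) with probability at least $q(M)^\kappa-o(1)$.

It remains to treat $w=w^+$ when $\mu>0$. From (\ref{Zdef}),
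\[
Z_w(u)\ge e^{-u}w(1)+\inf w\quad(u\ge0),\qquad
Z_w(u)\ge e^{-u}\bigl(w(1)-\sup w\bigr)\quad(u\le0).
\]
By the strong law of large numbers, $w(1)\to\infty$ and $\inf w\to0$ in
probability. By time reversal, $w(1)-\sup w$ has the law of $\inf w$. So $w^+$
satisfies (\ref{walk}) with probability $1-o(1)$.
\end{proof}

We need a first block to start the telescoping sum. Since $\mu\ge0$ and $a_0$ is
not constant, its support contains points $\alpha>\beta$ with $\alpha>0$. Put
$\Delta=\alpha-\beta$, fix an even $s$ with $s\alpha>\Delta$, and let
\begin{equation}\label{Q}
Q(x)=\alpha(1+x+\cdots+x^{s-1})-\Delta x^{s-1}.
\end{equation}
The coefficients of $Q$ are $\alpha,\ldots,\alpha,\beta$. We have $Q>0$ on
$[0,1]$ because $s\alpha>\Delta$. We have $Q>0$ on $[-1,0]$ because there both
terms of (\ref{Q}) are nonnegative, with no common zero.

\begin{lemma}\label{seed}
There are $c_0,C>0$ such that for every large multiple $m$ of $s$, with positive
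probability, $|a_i|\le C$ for all $i<m$ and
\[
f_{0,m}(x)\ge c_0+4\sqrt m\,x^m\quad(|x|\le1),\qquad
f_{0,m}(x)\ge-\sqrt m\,x^m\quad(|x|\ge1).
\]
\end{lemma}

\begin{proof}
Choose $c_0,\eta>0$ and $R>1$ so that $Q$ remains at least $c_0$ on $[-R,R]$ when
its $s$ coefficients are each changed by at most $\eta$. With positive
probability, each of the first $m/s$ groups of $s$ consecutive $a_i$ is such a
perturbation of $Q$. Then $|a_i|\le C:=\alpha+|\beta|+\eta$ for $i<m$, and
\[
f_{0,m}(x)\ge c_0(1+x^s+\cdots+x^{m-s})>0\qquad(|x|\le R).
\]
For $|x|\le1$ this is at least $c_0+c_0(m/s-1)x^m$. For $|x|\ge R$ we have
$|f_{0,m}(x)|\le Cx^m/(R-1)$. Both inequalities follow once $m$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lowprop}]
By Lemma~\ref{glow}, fix an integer $M\ge4$ with $q(M^2)>0$ and
$\frac12q(M)^\kappa\ge M^{-b_\mu/2-\ep/3}$. Then fix a multiple $m_0$ of $s$,
large enough for Lemmas~\ref{goodlem} and~\ref{seed}. Write $n=m+m'$ with $m,m'$
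even and $0\le m-m'\le2$. Let $K$ be the largest integer with $m_0M^K\le m$. Put
$m_j=m_0M^j$ for $j<K$, and $m_K=m$.

Let $\mathcal E$ be the event that $[0,m_0)$ is as in Lemma~\ref{seed} and that
the blocks $[m_{j-1},m_j)$, $1\le j\le K$, are all good. These conditions are
independent. Applying Lemma~\ref{goodlem}, with $M^2$ in place of $M$ for the
last block, we get $P(\mathcal E)\ge c_1n^{-b_\mu/2-\ep/3}$ for some $c_1>0$ and
all large $n$. On $\mathcal E$, adding the inequalities of all the blocks gives
\begin{align}
f_{0,m}(x)&\ge c_0+3\sum_{j<K}\sqrt{m_j}\,x^{m_j}+4\sqrt m\,x^m &&(|x|\le1),
\label{in}\\
f_{0,m}(x)&\ge-x^m\sum_{j\le K}\sqrt{m_j}\ \ge\ -2\sqrt m\,x^m &&(|x|\ge1).
\label{out}
\end{align}
Let $\mathcal E'$ be the corresponding event for the $m'$ coefficients
$a_n,a_{n-1},\ldots,a_{m+1}$, taken in this order. By independence,
$\mathcal E\cap\mathcal E'\cap\{|a_m|\le\sqrt n/2\}$ has probability at least
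$n^{-b_\mu-\ep}$ for large $n$. Suppose that this event occurs. Then
$|a_i|\le C+i$ for all $i\le n$.

Let $|x|\le1$. Inequality (\ref{out}) for the reversed coefficients, at the point
$1/x$, says that $\sum_{m<i\le n}a_ix^i\ge-2\sqrt{m'}\,x^m$. For large $n$ we have
$4\sqrt m-2\sqrt{m'}-\sqrt n/2\ge\sqrt m$, so (\ref{in}) yields
\[
f_n(x)\ge c_0+\sum_{j\le K}\sqrt{m_j}\,x^{m_j}.
\]
On the other hand, cutting the sum $\sigma_n(x)^2$ at the indices $m_j$ gives
\[
\sigma_n(x)\le\sqrt{m_0}+M\sum_{j\le K}\sqrt{m_j}\,x^{m_j}.
\]
Hence $f_n\ge c\,\sigma_n$ on $[-1,1]$, with $c=\min(c_0/\sqrt{m_0},1/M)$.
Exchanging the roles of $\mathcal E$ and $\mathcal E'$ gives the same bound for
$x^nf_n(1/x)$. Since $x^n\sigma_n(1/x)=\sigma_n(x)$, this covers $|x|\ge1$.
\end{proof}

\section{Upper bound for Theorem~\ref{barrier}}\label{up}

In this section $n$ may have either parity. Fix $\delta\in(0,1/4)$ and an even
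integer $M$, large in terms of $\delta$, and put $\tau=M^{\delta-1/2}$. For
$k\ge1$, \emph{block $k$} is $[l_k,l_{k+1})$, where $l_1=0$ and
$l_{k+1}=l_k+M^k$. Thus $M^{k-1}\le l_k\le2M^{k-1}$ for $k\ge2$. Let $K$ now be
the largest integer with $l_{K+1}\le n/2$, so that $K=\log_Mn+O(1)$.

For $j\ge1$, let $J_j$ be the union, over the active signs, of the intervals
\[
\{\pm e^{-u/M^j}:\ M^\delta\le u\le M\}.
\]
The $J_j$ are disjoint subsets of $(-1,1)$. Call $j$ \emph{quiet} for a function
$f$ if, on each interval of $J_j$, either $f\ge-\tau M^{j/2}$ throughout or
$f\le\tau M^{j/2}$ throughout. Let $U$ and $U^*$ be the numbers of indices
$1\le j\le(1-\delta)K$ that are quiet for $f_n$ and for $f_n^*(x)=x^nf_n(1/x)$,
respectively.

\begin{prop}\label{upprop}
For every $\ep>0$ one can choose $\delta$ and $M$ so that, for all large $n$,
\[
P\bigl(U+U^*\ge(2-5\delta)K\bigr)\le n^{-b_\mu+\ep}.
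\]
\end{prop}

\begin{proof}
We first attach to block $k$ a charge $V_k$ that depends only on its own
coefficients. Let $g_k$ be the polynomial of the block, and let $\xi_k$ be the
maximum of $\|w\|$ over its active walks $w$. Let $G_k$ be the event that for
each of these walks, either $Z_w\ge-30\tau$ on $[M^\delta,M]$ or $Z_w\le30\tau$
on $[M^\delta,M]$. For integers $d\ge1$, say that block $k$
\[
\mbox{\emph{spoils} $k+d$ \ if \ }\xi_k>\tau(\sqrt M/2)^d,\qquad\quad
\mbox{\emph{spoils} $k-d$ \ if \ }\xi_k>M^{d/\delta}.
\]
Let $D_k$ be the number of integers it spoils, and put $V_k=\one_{G_k}+D_k$.
Define $V_k^*$ in the same way from the coefficients of $f_n^*$. Since
$2l_{K+1}\le n$, the $2K$ variables $V_k,V_k^*$ with $k\le K$ are independent.

\medskip\noindent
\emph{Step 1: If $n$ is large and $\sum_{i\le n}|a_i|\le n^4$, then
$U\le\sum_{k\le K}V_k$ and $U^*\le\sum_{k\le K}V^*_k$.}

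It suffices to show that $G_j$ occurs for every $j\le(1-\delta)K$ that is quiet
for $f_n$ and is spoiled by none of the blocks $1,\ldots,K$. Let $x\in J_j$. By
(\ref{ident}) and (\ref{Zbd}), $|g_k(x)|\le\xi_kM^{k/2}x^{l_k}$. For $d\ge1$ and
$M$ large we have
\[
x^{l_{j+d}}\le\exp(-M^{d-1+\delta})\le\exp(-dM^\delta)\le(2M^{1+1/\delta})^{-d}.
\]
Hence, for indices $j\pm d$ in $[1,K]$,
\begin{align*}
|g_{j-d}(x)|&\le\tau(\sqrt M/2)^d\,M^{(j-d)/2}=2^{-d}\tau M^{j/2},\\
|g_{j+d}(x)|&\le M^{d/\delta}M^{(j+d)/2}(2M^{1+1/\delta})^{-d}
\le2^{-d}\tau M^{j/2}.
\end{align*}
The terms of $f_n(x)$ of index at least $l_{K+1}$ contribute at most
$n^4\exp(-M^{\delta K})\le1\le\tau M^{j/2}$ in absolute value. Altogether,
$|f_n-g_j|\le3\tau M^{j/2}$ on $J_j$. As $j$ is quiet, on each interval of $J_j$
one of $g_j$ and $-g_j$ stays above $-4\tau M^{j/2}$. Since $x^{l_j}\ge e^{-2}$
on $J_j$ and $4e^2<30$, identity (\ref{ident}) shows that $G_j$ occurs.

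\medskip\noindent
\emph{Step 2: Let $\lambda=(1-4\delta)b_\mu/2$. Then $E(M^{\lambda V_k})$ is
finite for all $k$, and at most $3$ for large $k$.}

If $\xi_k\le M^\delta/2$, then $D_k=0$. Otherwise $\xi_k\ge1$, and block $k$
spoils $d_+\ge1$ integers above $k$ and $d_-\ge0$ integers below $k$, where
$(\sqrt M/2)^{d_+-1}\le\xi_k$ and $M^{d_-}\le\xi_k^\delta$. For large $M$ we have
$M\le(\sqrt M/2)^{2+\delta}$, and so $M^{D_k}\le M\xi_k^{2+2\delta}$. Since
$b\le2$, we have $\lambda\le1-4\delta$ and $(2+2\delta)\lambda\le2-6\delta$.
Consequently
\[
M^{\lambda V_k}\le1+M^\lambda\one_{G_k}
+M^2\xi_k^{2-6\delta}\one_{\{\xi_k>M^\delta/2\}},
\]
and by H\"older's inequality,
\begin{equation}\label{mgf}
E(M^{\lambda V_k})\le1+M^\lambda P(G_k)
+M^2\,(E\xi_k^2)^{1-3\delta}\,P(\xi_k>M^\delta/2)^{3\delta}.
\end{equation}
By Lemma~\ref{donsker}, $E\xi_k^2$ is bounded uniformly in $k$ and $M$, and
\begin{align*}
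\limsup_{k\to\infty}P(\xi_k>M^\delta/2)&\le2P(\|W\|\ge M^\delta/2)
\le8\exp(-M^{2\delta}/8),\\
\limsup_{k\to\infty}P(G_k)&\le
\bigl[2P(Z\ge-31\tau\mbox{ on }[M^\delta,M])\bigr]^\kappa
\le M^{-(1-3\delta)b_\mu/2+o(1)}.
\end{align*}
The last inequality, in which $o(1)$ refers to $M\to\infty$, is Lemma~\ref{gup}
with $y=31\tau$ and $v=M^\delta$. Thus, if $M$ is large, the last two terms of
(\ref{mgf}) are each less than $1$ for all large $k$.

\medskip\noindent
\emph{Step 3: Conclusion.}
The hypothesis of Step~1 fails with probability $O(n^{-3})$. By independence,
Step~2 and Markov's inequality,
\[
P\Bigl(\sum_{k\le K}(V_k+V_k^*)\ge(2-5\delta)K\Bigr)
=O\bigl(9^KM^{-(2-5\delta)\lambda K}\bigr)
=O\bigl(n^{-(2-5\delta)\lambda+\log9/\log M}\bigr).
\]
The exponent tends to $-b_\mu$ when first $M\to\infty$ and then $\delta\to0$.
Since $b_\mu\le2$, the term $O(n^{-3})$ is negligible.
\end{proof}

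\section{Proof of Theorems~\ref{barrier} and~\ref{main}}\label{concl}

The lower bound in Theorem~\ref{barrier} follows from Proposition~\ref{lowprop},
because eventually $\gamma_n<c$ on $\R$. For the upper bound, take $\delta$ and
$M$ from Proposition~\ref{upprop}. Let $\delta K\le j\le(1-\delta)K$ and
$x\in J_j$. Then
\[
\sigma_n(x)^2\le(1-e^{-2/M^j})^{-1}\le M^j .
\]
For large $n$, both $|x|$ and $1/|x|$ are within $n^{-\delta/2}$ of $1$, so
(\ref{weak}) gives $\gamma_n(x)\ge-\tau$ and $\gamma_n(1/x)\ge-\tau$. If
$f_n>\gamma_n\sigma_n$ on $\R$, then all these $j$ are quiet for both $f_n$ and
$f_n^*$. Hence $U+U^*\ge(2-5\delta)K$, and Proposition~\ref{upprop} completes the
proof of Theorem~\ref{barrier}.

Part a) of Theorem~\ref{main} and the lower bound in part b) are the case
$\gamma_n=0$. Next, if $j$ is not quiet for $f_n$ (or for $f_n^*$), then that
polynomial has a zero in $J_j$. Therefore
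$U+U^*\ge2\lfloor(1-\delta)K\rfloor-N_n$, and Proposition~\ref{upprop} gives
\begin{equation}\label{fewup}
P(N_n\le k_n)\le n^{-b_\mu+o(1)}\qquad\mbox{whenever }k_n=o(\log n).
\end{equation}
With $k_n=0$, this is the upper bound in part b). \qed

\section{Proof of Theorem~\ref{few}}\label{kz}

By (\ref{fewup}), it remains to prove the lower bound for exactly $k$ simple
zeros. The cases $k=0,1$ then give the lower bound on $P(N_n\le k_n)$. We create
the zeros with a bounded number of initial coefficients. These repeat the
coefficients of $Q$ periodically, except that an extra $\alpha$ is inserted at
$k$ places.

\begin{lemma}\label{slip}
For each $k\ge0$ there are $r\equiv k\pmod 2$ and $B(x)=\sum_{i<r}c_ix^i$, with
all $c_i\in\{\alpha,\beta\}$, such that the power series
\begin{equation}\label{F}
F(x)=B(x)+\frac{x^rQ(x)}{1-x^s}
\end{equation}
is positive on $[0,1)$ and has exactly $k$ zeros in $(-1,0)$, all simple.
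\end{lemma}

\begin{proof}
For $k=0$ take $r=0$. Suppose that $F$ works for $k$. The polynomial $H=(1-x^s)F$
has $H(-1)=(-1)^k\Delta$, so it has no zero in $[-1,-\rho]$ for some
$\rho\in(0,1)$. By moving whole periods into $B$, we may increase $r$ in
(\ref{F}) by any multiple of $s$ without changing $F$. Having done so, put
\[
\widetilde F=B+\alpha x^r+\frac{x^{r+1}Q}{1-x^s}.
\]
By (\ref{Q}),
\[
\widetilde H:=(1-x^s)\widetilde F=H+\Delta(1-x)x^{r+s-1}.
\]
On $[0,1)$ we have $\widetilde H\ge H>0$. On $[-\rho,0]$ we have
$\widetilde H\to H$ in $C^1$ as $r\to\infty$, so for large $r$ it has exactly $k$
zeros there, all simple. On $[-1,-\rho]$ we have $\widetilde H=(1-\phi)H$, where
\[
\phi(x)=\Delta(1-x)|x|^{r+s-1}/|H(x)|.
\]
Here $\phi(-1)=2$, and for large $r$ we have $\phi(-\rho)<1$ and
$\phi'/\phi=(r+s-1)/x+O(1)<0$. So this interval contains exactly one zero of
$\widetilde H$, which is simple. Thus $\widetilde F$ works for $k+1$.
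\end{proof}

Fix $k$, take $F$ from Lemma~\ref{slip}, and for $m=r+js$ let $F_m$ be the sum of
the terms of $F$ of degree less than $m$. For $0<|x|\le1$,
\[
x^{-r}F_m(x)=x^{-r}B(x)+Q(x)(1+x^s+\cdots+x^{(j-1)s})
\]
increases with $j$, and it tends to infinity at $x=\pm1$. Hence there is
$\rho\in(0,1)$ such that $F(x)\ne0$ for $\rho\le|x|<1$ and, for all large $j$,
\begin{equation}\label{edge}
x^{-m}F_m(x)>0\qquad(\rho\le|x|\le1).
\end{equation}

Let $\ep>0$ and let $n-k$ be even. Write $f_n=f_{0,m}+x^mg$, where
$g(x)=\sum_{i=0}^{n-m}a_{m+i}x^i$ and $n-m$ is even. Suppose that $g$ satisfies
the conclusion of Proposition~\ref{lowprop}, and that $a_0,\ldots,a_{m-1}$ are
within $\eta$ of the corresponding coefficients of $F$. For fixed $m$ and
$\eta>0$, these independent events occur together with probability at least a
constant times $n^{-b_\mu-\ep}$.

Since $|a_{m+i}|\le C+i$, both $x^mg$ and $F-F_m$ are $O(m\rho^m)$ in
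$C^1[-\rho,\rho]$, uniformly in $n$. We may therefore fix $m$ large, and then
$\eta$ small, so that $f_n$ has exactly $k$ zeros in $[-\rho,\rho]$, all simple,
and so that $f_{0,m}$ satisfies (\ref{edge}) in place of $F_m$. Now
$x^{-m}f_n=x^{-m}f_{0,m}+g$. For $\rho\le|x|\le1$ both summands are positive. For
$|x|\ge1$ the first is bounded by a constant, while
$g\ge c\,\sigma_{n-m}\ge c\sqrt{n-m}$. So for large $n$ there are no other real
zeros. As $\ep$ is arbitrary, the proof is complete. \qed

\end{document}
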